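\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{\sc Theorem\rm}
\newtheorem{proposition}[theorem]{\sc Proposition\rm}
\newtheorem{lemma}[theorem]{\sc Lemma\rm}
\newtheorem{problem}[theorem]{\sc Open problem\rm}
\newtheorem{remark}[theorem]{\sc Remark\rm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\newcommand{\step}[1]{\par\medskip\noindent{\it #1}}

\begin{document}

\title{The radial hedgehog in the Oseen-Frank model:\\ stability and global minimality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

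\begin{abstract}
We study the Oseen-Frank energy with splay, twist and bend constants $k_1,k_2,k_3>0$, for unit vector fields in the ball of $\R^3$ with radial boundary values. The hedgehog $x/|x|$ is known to be the global minimizer if $k_1\le k_2$, and to be stable exactly when $k_3\ge 8(k_1-k_2)$. We answer the question whether a stable hedgehog has to be a global minimizer. There is a critical ratio $t_*\in(0,\frac67]$ such that

$\bullet$ if $k_2/k_1\ge t_*$, the hedgehog is a global minimizer all the way to the stability threshold;

$\bullet$ if $k_2/k_1<t_*$, it is a global minimizer if and only if $k_3/k_1$ reaches a second, strictly larger threshold, which is finite and blows up as $k_2/k_1\to0$.

In particular, stability and global minimality are equivalent whenever $k_3\le\max(k_1,k_2)$. We also obtain a quantitative form, with the optimal constant, of the minimality of $x/|x|$ as a harmonic map.
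\end{abstract}

\tableofcontents

\section{Introduction and main results}

This paper deals with the Oseen-Frank energy of a nematic liquid crystal,
\begin{equation}\label{en}
E_k(u)=\int_B\Big[k_1(\dv u)^2+k_2(u\cdot\curl u)^2+k_3|u\times\curl u|^2\Big]\,dx,
\end{equation}
where $B$ is the unit ball of $\R^3$ and $k=(k_1,k_2,k_3)\in(0,\infty)^3$. The director $u$ belongs to
$$
\cA:=\{u\in H^1(B;\bS^2):\ u(x)=x \textrm{ on } \partial B\}.
$$
The saddle-splay term is constant on $\cA$ and is therefore left out. Minimizers exist by the work of Hardt, Kinderlehrer and Lin \cite{HKL}. For every $k$, the {\it hedgehog}
$$
h(x)=\frac{x}{|x|}
$$
is a critical point of $E_k$ in $\cA$, and it is the basic model of a point defect.

H\'elein \cite{He} discovered in 1987 that $h$ is unstable unless
\begin{equation}\label{stab}
k_3\ge 8(k_1-k_2).
\end{equation}
Conversely, under \eqref{stab} the second variation at $h$ is nonnegative \cite{CT,KO}; we then call $h$ {\it stable}. Global minimality, however, has to our knowledge been proved only for $k_1\le k_2$ \cite{Lin,Ou}. This leaves the following question, which is part of the open problem of finding the constants for which $h$ is a minimizer (see \cite{Ball}):

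\smallskip
\centerline{\it if $k_1>k_2$ and \eqref{stab} holds, is $h$ a global minimizer of $E_k$ in $\cA$?}
\smallskip

\noindent We show that the answer is yes in an explicit range of constants, and no in general.

\subsection{Minimality up to the stability threshold}

Our first result covers, among others, every choice of constants with $k_3\le\max(k_1,k_2)$.

\begin{theorem}\label{thm:sharp}
Assume that $k_2\ge\frac67k_1$ or that $k_3\le\frac87k_1$. Then $h$ is a global minimizer of $E_k$ in $\cA$ if and only if \eqref{stab} holds. In that case it is the only global minimizer.
\end{theorem}

We follow the method used by Ignat and Rus \cite{IR} for vortex sheets, which builds on \cite{JK,INSZ}: the excess energy of a competitor is controlled by a quadratic functional of its difference with the radial solution, and a Hardy factorization gives the sign of this functional. In dimension $N$, this compares the Hardy constant $\frac{(N-2)^2}4$ with $N-1$ and succeeds for $N\ge7$. For $N=3$, it misses by a factor $8$, the same as in \eqref{stab}.

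The new ingredient is to subtract a {\it translated} hedgehog $h_a=h(\cdot-a)$. We prove that each competitor has a centre $a$ for which the tangential derivatives alone compensate for the negative term in the Dirichlet excess. The radial derivative is then still available, and Hardy's inequality has to absorb only the part of the splay energy with coefficient $k_1-k_2$. For a map with one singularity, $a$ is that singularity and the argument is classical (see \cite{BCL}). For a general map we find $a$ by uncrossing, a technique from the theory of minimum cuts in graphs \cite{GH,PR}.

For the Dirichlet energy, this gives the following estimate. Here and below, maps in $\cA$ are extended by $h$ outside $B$.

\begin{theorem}\label{thm:nine}
For every $u\in\cA$ there is $a\in\R^3$ such that
$$
\int_{\R^3}|\nabla(u-h_a)|^2\,dx\le 9\,\Big(\int_B|\nabla u|^2\,dx-8\pi\Big).
$$
The constant $9$ cannot be lowered.
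\end{theorem}

\subsection{Stable hedgehogs that are not minimizing}

When twist is cheap, the hedgehog can be beaten by a competitor that the second variation does not detect. This leads to the following description of the whole range of constants.

\begin{theorem}\label{thm:dicho}
There is a convex nonincreasing function $\kappa:(0,\infty)\to[0,\infty)$ such that $h$ is a global minimizer of $E_k$ in $\cA$ if and only if
$$
k_3\ge k_1\,\kappa(k_2/k_1),
$$
and it is the only one if this inequality is strict. Moreover, there is $t_*\in(0,\frac67]$ such that
\begin{enumerate}
\item $\kappa(t)=8\max(1-t,0)$ for $t\ge t_*$;
\item $\kappa(t)>8(1-t)$ for $0<t<t_*$, and $\kappa(t)\to\infty$ as $t\to0$.
\end{enumerate}
\end{theorem}

For instance, if $k_3\ge8k_1$, then $h$ is stable for every $k_2$, but it is not a minimizer when $k_2$ is small. In the competitor, a thin bundle of field lines slides past the defect instead of ending there, and so spreads its splay over a longer distance. Finiteness of $\kappa$ means that, for any $k_1$ and $k_2$, a large enough bend constant restores minimality.

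We do not compute $\kappa$ on $(0,\frac67)$, and we have no reason to think that $\frac67$ is optimal.

\begin{problem}
Find $t_*$ and the rate at which $\kappa(t)$ blows up as $t\to0$.
\end{problem}

The earlier results fall into two groups.

\medskip
\noindent{\it I. Equal constants.} Then $E_k$ is a multiple of the Dirichlet energy, up to an additive constant. Brezis, Coron and Lieb \cite{BCL} proved that $h$ is the unique minimizer, and Lin \cite{Lin} gave a proof of minimality by a null Lagrangian. For the Ginzburg-Landau relaxation, minimality of the radial vortex in the ball was obtained in \cite{INSZ} for $N\ge7$ and, for the standard potential, recently in \cite{CLWY} for $N=2$ and in \cite{IN} for all $N\ge2$. These works concern isotropic elastic energies.

\medskip
\noindent{\it II. Unequal constants.} Lin's argument applies when $k_1\le k_2$, and Ou \cite{Ou} proved uniqueness in this range. For $k_1>k_2$, it leaves the twist term with a negative coefficient. The sharpness of \eqref{stab} for the second variation is due to Cohen and Taylor \cite{CT}; see also Kinderlehrer and Ou \cite{KO}. The possible gap between stability and minimality was explored numerically by Alouges and Ghidaglia \cite{AG}.

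\medskip
In Section \ref{sec:centre} we compute the excess energy, select the centre and prove Theorem \ref{thm:nine}. Theorem \ref{thm:sharp} is proved in Section \ref{sec:sharp}, and Theorem \ref{thm:dicho} in Section \ref{sec:small}. The Appendix contains short proofs of two known facts that we use: an approximation lemma and H\'elein's instability.

\section{The centre of a configuration. Proof of Theorem \ref{thm:nine}}\label{sec:centre}

Integrals with no specified domain are over $\R^3$, and $\|\cdot\|$ is the norm of $L^2(\R^3)$. Let $\dot H^1=\{v\in L^6(\R^3;\R^3):\nabla v\in L^2\}$, in which $C_c^\infty$ is dense. We work in the class
$$
\cX:=\{u:\R^3\to\bS^2:\ u-h\in\dot H^1\}\supset\cA .
$$
It contains every $h_a$ and is invariant under translations and dilations. By scaling and rotation,
\begin{equation}\label{dist}
\|\nabla(h_a-h_{a'})\|^2=c_0|a-a'|\quad\textrm{for some } c_0\in(0,\infty).
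\end{equation}
Once a point $a$ is fixed, we write $r=|x-a|$ and $\partial_r=h_a\cdot\nabla$. For $v\in\dot H^1$, integration by parts and density give $v/r\in L^2$ and
\begin{equation}\label{hardy}
\int\frac{\partial_r|v|^2}{r}=-\int\frac{|v|^2}{r^2},
\qquad
\int|\partial_rv|^2=\int\frac{|\partial_r(r^{1/2}v)|^2}{r}+\frac14\int\frac{|v|^2}{r^2}.
\end{equation}
For $u\in\cX$ we denote the twist and the bend by
$$
T=u\cdot\curl u,\qquad \beta=(u\cdot\nabla)u=-u\times\curl u.
$$
Let $M$ be the restriction of $\nabla u$ to the plane $u^\perp$, seen as a $2\times2$ matrix in an orthonormal basis, and put
$$
\Sigma=(M_{11}-M_{22})^2+(M_{12}+M_{21})^2 .
$$
Since $|\nabla u|^2=|M|^2+|\beta|^2$, $\dv u=\tr M$ and $T^2=(M_{12}-M_{21})^2$, we have
\begin{equation}\label{alg}
|\curl u|^2=T^2+|\beta|^2,\qquad 2|\nabla u|^2-(\dv u)^2=T^2+2|\beta|^2+\Sigma .
\end{equation}

\subsection{The excess energy}

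For $u\in\cX$, $a\in\R^3$ and $v=u-h_a$, consider the quadratic functionals
$$
\cD(u)=\int\Big[|\nabla v|^2-\frac{2|v|^2}{r^2}\Big],\qquad
\cS(u)=\int\Big[(\dv v)^2-\frac{2|v|^2}{r^2}\Big].
$$
The second identity in \eqref{ids} below is Lin's argument \cite{Lin}.

\begin{lemma}\label{lem:excess}
The numbers $\cD(u)$ and $\cS(u)$ do not depend on $a$, and
\begin{equation}\label{ids}
\cD(u)-\cS(u)=\|T\|^2+\|\beta\|^2,\qquad \cD(u)=\|\beta\|^2+\int\Sigma .
\end{equation}
If $u=h$ outside a compact set, then for every $a$,
\begin{equation}\label{lim}
\cD(u)=\lim_{R\to\infty}\int_{B_R(a)}\Big[|\nabla u|^2-\frac2{r^2}\Big],\qquad
\cS(u)=\lim_{R\to\infty}\int_{B_R(a)}\Big[(\dv u)^2-\frac4{r^2}\Big].
\end{equation}
\end{lemma}

\begin{proof}
The first identity in \eqref{ids} holds because $\|\nabla v\|^2=\|\dv v\|^2+\|\curl v\|^2$ and $\curl v=\curl u$. Next, $h_a\cdot v=-|v|^2/2$ and $\nabla h_a=(I-h_a\otimes h_a)/r$, so that
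\begin{align}
2|\nabla u|^2-(\dv u)^2&=2|\nabla v|^2-(\dv v)^2+\frac{2\partial_r|v|^2}{r},\label{p1}\\
(\dv u)^2-\frac4{r^2}&=(\dv v)^2-\frac{2|v|^2}{r^2}+4\dv\frac vr.\label{p2}
\end{align}
By \eqref{hardy}, the integral of \eqref{p1} is $2\cD(u)-\cS(u)$. With \eqref{alg}, this gives the second identity in \eqref{ids}, and independence of $a$ follows.

If $u=h$ outside a compact set, then $v=O(1/r)$ at infinity. The flux of $v/r$ through $\partial B_R(a)$ is therefore $-\frac1{2R}\int_{\partial B_R(a)}|v|^2=O(1/R)$, and \eqref{p2} gives the formula for $\cS$ in \eqref{lim}. Adding \eqref{p1} gives the one for $\cD$.
\end{proof}

For any $k\in\R^3$ we set
\begin{equation}\label{Fk}
\begin{aligned}
F_k(u)&:=k_1\cS(u)+k_2\|T\|^2+k_3\|\beta\|^2\\
&\phantom{:}=k_2\cD(u)+(k_1-k_2)\cS(u)+(k_3-k_2)\|\beta\|^2 .
\end{aligned}
\end{equation}
This expression is linear in $k$. By \eqref{lim} with $a=0$, every $u\in\cA$ satisfies
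$$
E_k(u)-E_k(h)=F_k(u),\qquad \int_B|\nabla u|^2-8\pi=\cD(u).
$$

\begin{remark}\label{rem:scale}
We have $F_k(u(\cdot/\lambda))=\lambda F_k(u)$ for $\lambda>0$. So $h$ is a minimizer in $\cA$ if and only if $F_k(u)\ge0$ for all $u\in\cX$ equal to $h$ outside a compact set. For the same reason, Theorems \ref{thm:sharp} and \ref{thm:dicho} hold in every bounded Lipschitz domain containing the origin, with boundary values $h$.
\end{remark}

\subsection{Choice of the centre}

As in \cite{BCL}, we use the vector field
$$
J(u)=\big(u\cdot(\partial_2u\times\partial_3u),\ u\cdot(\partial_3u\times\partial_1u),\ u\cdot(\partial_1u\times\partial_2u)\big).
$$
Its component $J(u)\cdot h_a$ is the Jacobian of $u$ on the spheres centred at $a$. Hence
\begin{equation}\label{jac}
|\nabla u|^2-2|J(u)\cdot h_a|\ge|\partial_ru|^2 .
\end{equation}

\begin{proposition}\label{prop:centre}
For every $u\in\cX$ there is $a\in\R^3$ such that
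\begin{equation}\label{centre}
\cD(u)\ge\int\Big[|\nabla u|^2-2|J(u)\cdot h_a|\Big].
\end{equation}
Every such point satisfies
\begin{equation}\label{nine}
\|\nabla(u-h_a)\|^2\le9\,\cD(u).
\end{equation}
\end{proposition}

\begin{proof}
Let $\cR$ be the set of maps in $\cX$ that are smooth outside a finite set and equal to $h$ outside a compact set.

\step{Step 1: \eqref{centre} implies \eqref{nine}.} Let $v=u-h_a$. As $\partial_rv=\partial_ru$, the relations \eqref{centre}, \eqref{jac} and \eqref{hardy} give $\|v/r\|^2\le4\cD(u)$. Thus $\|\nabla v\|^2=\cD(u)+2\|v/r\|^2\le9\cD(u)$.

\step{Step 2: An uncrossing argument.} Let $u\in\cR$, with singular points $a_1,\dots,a_m$ of degrees $d_1,\dots,d_m\in\mathbb Z$. The field $J=J(u)$ is divergence free away from these points, its flux out of a small ball around $a_i$ is $4\pi d_i$, and $\sum_id_i=1$. We claim that one of them, say $a$, satisfies
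\begin{equation}\label{thick}
\int_{\partial B_\rho(a)}|J\cdot\nu|\,d\cH^2\ge4\pi
\end{equation}
for every $\rho>0$ such that $\partial B_\rho(a)$ contains no singular point.

Suppose not. Then each $a_i$ is the centre of a ball $B_i$ whose boundary avoids the singular points and violates \eqref{thick}. Let $\Gamma=\bigcup_i\partial B_i$. Two of these spheres meet in an $\cH^2$-null set, so $\Gamma$ has a normal $\nu$ almost everywhere. For a set $U$ obtained from the $B_i$ by taking successive differences, define
$$
c(U)=\int_\Gamma|J\cdot\nu|\,|\chi_U^+-\chi_U^-|\,d\cH^2,\qquad d(U)=\sum_{a_i\in U}d_i,
$$
where $\chi_U^\pm$ are the values of the characteristic function of $U$ on the two sides of $\Gamma$. The divergence theorem gives $4\pi|d(U)|\le c(U)$. Since $d(U)$ is an integer,
\begin{equation}\label{neutral}
c(U)<4\pi\quad\Longrightarrow\quad d(U)=0.
\end{equation}
The functions $\chi_{U\setminus V}$ and $\chi_{V\setminus U}$ are the positive and negative parts of $\chi_U-\chi_V$. The sizes of their jumps therefore add up to the size of the jump of $\chi_U-\chi_V$, and so
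\begin{equation}\label{posi}
c(U\setminus V)+c(V\setminus U)\le c(U)+c(V).
\end{equation}

Start from $U_i=B_i$, so that $c(U_i)<4\pi$ for all $i$, and go once through the pairs $i<j$. By \eqref{posi}, we can replace either $U_i$ by $U_i\setminus U_j$, or $U_j$ by $U_j\setminus U_i$, while keeping $c<4\pi$. This makes the pair disjoint and does not change the union of the family. As the sets only shrink, the pairs already treated stay disjoint. We end with disjoint sets that cover all the singular points, and \eqref{neutral} gives $1=\sum_id(U_i)=0$. This contradiction proves the claim.

Integrating \eqref{thick} in $\rho$, we get
$$
\int_{B_R(a)}|J\cdot h_a|\ge4\pi R=\int_{B_R(a)}\frac1{r^2}.
$$
By \eqref{lim}, this proves \eqref{centre} for $u\in\cR$.

\step{Step 3: General maps.} Let $u\in\cX$. By Lemma \ref{lem:dense}, there are $u_j\in\cR$ with $\|\nabla(u_j-u)\|\to0$, and $\cD(u_j)\to\cD(u)$ by \eqref{hardy}. Let $b_j$ be the centre of $u_j$ found in Step 2. By Step 1 and \eqref{dist}, the sequence $(b_j)$ is bounded. Along a subsequence, $b_j\to a$ and $(u_j,\nabla u_j)\to(u,\nabla u)$ a.e. The integrand in \eqref{centre} is nonnegative, so Fatou's lemma concludes the proof.
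\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nine}]
The inequality is \eqref{nine}. Suppose that it holds with some $C\in(1,9)$ in place of $9$. Then $\|\curl u\|^2\le C\cD(u)$ on $\cA$. For $k=(C,C-1,C-1)$, this means that $F_k(u)=C\cD(u)-\|\curl u\|^2\ge0$ on $\cA$. Since this $k$ violates \eqref{stab}, we contradict Lemma \ref{lem:helein}.
\end{proof}

\section{The sharp threshold. Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

The last computation, with $C=9$, already shows that $h$ is minimizing at the threshold point $k=(9,8,8)$. To reach $k=(7,6,8)$, we let the bend supply part of the radial derivative in Hardy's inequality. This is the role of the next lemma.

\begin{lemma}\label{lem:point}
Let $\omega,n\in\bS^2$ and let $A\in\R^{3\times3}$ have range in $n^\perp$. Set $j=|At\times Ab|$, where $(t,b)$ is any orthonormal basis of $\omega^\perp$. Then
\begin{equation}\label{point}
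6(|A|^2-2j)+2|An|^2+(\tr A-2)^2-4\,\omega\cdot A\omega\ \ge\ \frac56\,(1-|n\cdot\omega|)^2 .
\end{equation}
\end{lemma}

\begin{proof}
Choose $(t,b)$ so that $n=c\omega+st$ with $c^2+s^2=1$. With $e=-s\omega+ct$, the pair $(e,b)$ is an orthonormal basis of $n^\perp$. Put
$$
p=e\cdot A\omega,\qquad q=e\cdot At,\qquad y=b\cdot Ab,\qquad X=e\cdot An=cp+sq.
$$
Then $\omega\cdot A\omega=-sp$ and $\tr A=cq-sp+y$. Take $\sigma\in\{\pm1\}$ with $\sigma qy\ge0$. Since $j\le|qy|+|b\cdot At|\,|e\cdot Ab|$, we have
$$
|A|^2-2j\ge p^2+d^2,\qquad d:=y-\sigma q.
$$
Write $\tr A-2=z+d$, where $z=(c+\sigma)q-sp-2$. As $6d^2+(z+d)^2\ge\frac67z^2$, the left-hand side of \eqref{point} is at least
$$
P:=6p^2+2X^2+4sp+\tfrac67z^2 .
$$
Let $w=1-\sigma c$. Then $s^2=2w-w^2$ and $w(z+2)=s(\sigma X-p)$. These two relations yield
$$
P=6\Big(p+\frac s2\Big)^2+2\Big(\sigma X-\frac s2\Big)^2+\frac67z^2+2wz+2w^2\ \ge\ \frac56w^2 .
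$$
Finally, $w\ge1-|c|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Condition \eqref{stab} is necessary by Lemma \ref{lem:helein}. We now assume it and fix $u\in\cA$ with $u\ne h$. We must show that $F_k(u)>0$.

\step{Step 1: The constants $k=(7,6,8)$.} Let $a$ be given by Proposition \ref{prop:centre} and let $v=u-h_a$. By \eqref{Fk}, \eqref{centre} and \eqref{hardy},
\begin{align*}
F_{(7,6,8)}(u)&=6\cD(u)+\cS(u)+2\|\beta\|^2\\
&\ge\int\Big[6\big(|\nabla u|^2-2|J(u)\cdot h_a|\big)+2|\beta|^2+(\dv v)^2+\frac{2\partial_r|v|^2}r\Big].
\end{align*}
Here $\dv v=\dv u-2/r$ and $\partial_r|v|^2=-2h_a\cdot\partial_ru$. Lemma \ref{lem:point}, applied with $\omega=h_a$, $n=u$ and $A=r\nabla u$, gives
$$
F_{(7,6,8)}(u)\ge\frac56\int\frac{(1-|u\cdot h_a|)^2}{r^2}.
$$
If the last integral vanished, the $H^1_{loc}$ function $u\cdot h_a$ would take values in $\{\pm1\}$ and so would be constant. Then $u=\pm h_a$, and the values of $u$ outside $B$ would force $u=h$. Hence $F_{(7,6,8)}(u)>0$.

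\step{Step 2: The case $\delta:=k_1-k_2>0$.} If $k_3\le\frac87k_1$, then \eqref{stab} gives $\delta\le k_1/7$. So $k_2\ge6\delta$ under either hypothesis of the theorem, and
$$
k=\delta\,(7,6,8)+(k_2-6\delta)\,(1,1,0)+(k_3-8\delta)\,(0,0,1)
$$
has nonnegative coefficients. By \eqref{ids}, $F_{(1,1,0)}(u)=\int\Sigma\ge0$, while $F_{(0,0,1)}(u)=\|\beta\|^2$. Step 1 gives $F_k(u)>0$.

\step{Step 3: The case $k_1\le k_2$.} By \eqref{ids},
$$
F_k(u)=k_1\int\Sigma+(k_2-k_1)\|T\|^2+k_3\|\beta\|^2\ge\min(k_1,k_3)\,\cD(u),
$$
which is positive by \eqref{nine}.
\end{proof}

\section{The hedgehog when the twist constant is small}\label{sec:small}

\subsection{Minimality for a large bend constant}

We begin with the configurations that have no bend.

\begin{lemma}\label{lem:rigid}
If $u\in\cX$ and $\beta=0$ a.e., then $u=h_a$ for some $a\in\R^3$.
\end{lemma}

\begin{proof}
By \eqref{ids} and \eqref{nine}, it suffices to prove that $\Sigma=0$ a.e. Suppose that $\{\Sigma>0\}$ has positive measure, and fix Borel representatives of $u$ and $\nabla u$.

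\step{Step 1: A cross-section.} On almost every plane parallel to a coordinate plane, the restriction of $u$ is its trace, belongs to $H^1_{loc}$, and has tangential gradient given by $\nabla u$. We use Fubini's theorem and the Lusin approximation of Sobolev maps by $C^1$ maps. They provide such a plane $\Pi$, with unit normal $\nu$, a compact set $K\subset\Pi$ of positive area and $\tilde u\in C^1(\Pi;\R^3)$ such that, on $K$,
$$
\tilde u=u,\quad \nabla\tilde u=\nabla u|_{\nu^\perp},\quad (\nabla u)u=(\nabla u)^Tu=0,\quad |u\cdot\nu|\ge\tfrac12,\quad\Sigma>0.
$$
Define $\Phi(y,t)=y+t\tilde u(y)$ on $\Pi\times\R$. For $y\in K$, its differential is
$$
(\xi,\theta)\longmapsto(I+t\nabla u(y))(\xi+\theta u(y)).
$$
So $|\det D\Phi|=|u(y)\cdot\nu|\,|A_y(t)|$, where $A_y(t)=\det(I+tM(y))$. Let $t_0(y)$ be the largest negative zero of the polynomial $A_y$, or $-\infty$ if there is none, and let
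$$
G=\{(y,t):\ y\in K,\ t_0(y)<t\le0\}.
$$

\step{Step 2: The director is constant along the segments of $\Phi(G)$.} The map $\Phi$ is a local $C^1$ diffeomorphism on an open set containing $G$, so $u\circ\Phi$ is in $H^1_{loc}$ there. For a.e. $y\in K$, the function $n(t)=u(\Phi(y,t))$ thus has a locally absolutely continuous representative on $(t_0(y),0]$, with $n(0)=u(y)$. Since $\beta=0$,
$$
n'(t)=\nabla u(\Phi(y,t))\,u(y)=\nabla u(\Phi(y,t))\,\big(u(y)-n(t)\big).
$$
The coefficient is locally integrable in $t$, and Gronwall's lemma gives $n\equiv u(y)$. Hence $u(\Phi(y,t))=\tilde u(y)$ a.e. in $G$.

Sobolev maps have the same gradient a.e. on the set where they coincide. Therefore
\begin{equation}\label{riccati}
|\nabla u(\Phi(y,t))|=|M(I+tM)^{-1}|=\frac{|M+t(\det M)I|}{A_y(t)}\quad\textrm{a.e. in } G,
\end{equation}
where $M=M(y)$. Moreover, $\Phi$ is injective on the subset of $G$ where $u(\Phi(y,t))=u(y)$. Indeed, $y$ is recovered from $x=\Phi(y,t)$ as the only point where the line $x+\R u(x)$ meets $\Pi$. By the area formula, every nonnegative $f\in L^1(\R^3)$ satisfies
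\begin{equation}\label{area}
\int_{t_0(y)}^0f(\Phi(y,t))\,A_y(t)\,dt<\infty\quad\textrm{for a.e. } y\in K.
\end{equation}

\step{Step 3: Conclusion.} If $t_0(y)=-\infty$, then $h(\Phi(y,t))\to-u(y)$ as $t\to-\infty$, while $A_y$ is bounded below by a positive constant on $(-\infty,0]$. So \eqref{area} with $f=|u-h|^6$ shows that $t_0(y)$ is finite for a.e. $y\in K$.

Now take $f=|\nabla u|^2\chi_{B_R}$ for all integers $R$. By \eqref{riccati}, the function $|M+t(\det M)I|^2/A_y(t)$ is integrable up to $t_0(y)$. Its denominator is a polynomial vanishing at $t_0(y)$, so the numerator vanishes there too. Thus $M(y)$ is a multiple of the identity, which contradicts $\Sigma(y)>0$.
\end{proof}

\begin{proposition}\label{prop:bend}
For every $\eps>0$ there is $C_\eps>0$ with the following property. If $u\in\cX$ and $a$ minimizes $\|\nabla(u-h_a)\|$, then $v=u-h_a$ satisfies
\begin{equation}\label{interp}
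\|v/r\|^2\le\eps\|\nabla v\|^2+C_\eps\|\beta\|^2 .
\end{equation}
Consequently, for any $k_1>k_2>0$, the hedgehog is a global minimizer of $E_k$ in $\cA$ if $k_3$ is large enough.
\end{proposition}

\begin{proof}
A minimizing point $a$ exists by \eqref{dist}.

\step{Step 1: A Hardy identity along the field lines.} Let $w=|v|^2/2=1-u\cdot h_a$. As $\beta\cdot u=0$, we have $u\cdot\nabla w=\beta\cdot v-(2w-w^2)/r$, and so
$$
\dv\frac{wu}r=\frac{w\dv v}r+\frac{\beta\cdot v}r-\frac w{r^2}+\frac{2w^2}{r^2}.
$$
Each term on the right is integrable. Since $w/r^2\in L^1$, a cut-off shows that the left-hand side has integral zero. Hence
\begin{equation}\label{lines}
\tfrac12\|v/r\|^2\le\|\beta\|\,\|v/r\|+\|\nabla v\|\,\|w/r\|+2\|w/r\|^2 .
\end{equation}

\step{Step 2: Compactness.} Suppose that for some $\eps>0$ and every $j\ge1$, there is $u_j$ violating \eqref{interp} with $C_\eps=j$. The three terms in \eqref{interp} scale in the same way. After a translation and a dilation, we may thus assume that the centre is $0$ and that $\|\nabla v_j\|=1$. By \eqref{hardy},
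$$
\eps+j\|\beta_j\|^2<\|v_j/r\|^2\le4 .
$$
Along a subsequence, $v_j\to v$ weakly in $\dot H^1$, strongly in $L^2_{loc}$ and a.e. Then $h+v$ belongs to $\cX$ and has no bend, so it equals some $h_b$ by Lemma \ref{lem:rigid}. The choice of the centre gives
$$
1\le\|\nabla(u_j-h_b)\|^2=\|\nabla(v_j-v)\|^2\longrightarrow1-\|\nabla v\|^2,
$$
whence $v=0$. By dominated convergence, $\int_{B_R}w_j^2/r^2\to0$ for every $R$. By the H\"older and Sobolev inequalities, $\int_{\R^3\setminus B_R}w_j^2/r^2\le C/R$. So $\|w_j/r\|\to0$, and \eqref{lines} gives $\|v_j/r\|\to0$, a contradiction.

\step{Step 3: Minimality.} Let $k_1>k_2$ and $\eps=k_2/(2k_1)$. By \eqref{Fk} and \eqref{interp},
$$
F_k(u)\ge k_2\|\nabla v\|^2+(k_3-k_2)\|\beta\|^2-2k_1\|v/r\|^2\ge(k_3-k_2-2k_1C_\eps)\|\beta\|^2,
$$
which is nonnegative for large $k_3$.
\end{proof}

\subsection{A competitor with a thin twisted layer}

\begin{proposition}\label{prop:layer}
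For any $k_1,k_3>0$ there is $u\in\cA$ such that
\begin{equation}\label{neg}
k_1\cS(u)+k_3\|\beta\|^2<0 .
\end{equation}
Consequently, $h$ is not a global minimizer of $E_k$ in $\cA$ if $k_2$ is small enough.
\end{proposition}

\begin{proof}
Write $x=(y,x_3)$ with $y\in\R^2$, $\rho=|y|$ and $\hat y=y/\rho$. We insert around the plane $\{x_3=0\}$ a layer of thickness $2\eps H(y)$, in most of which the director is close to a planar unit field $m(y)$.

We call $(m,H)$ {\it admissible} if
\begin{itemize}
\item $m$ is obtained by rotating $\hat y$ through an angle $\vartheta\in C_c^\infty(\R^2\setminus\{0\})$;
\item $H$ is smooth and positive in $\R^2\setminus\{0\}$, and $\partial_\rho(H/\rho)$ has compact support in $\R^2\setminus\{0\}$.
\end{itemize}
The energy of the layer will be governed by
$$
I(m,H)=\int_{\{H>0\}}\Big[k_1\Big(\frac{\dv(Hm)}H-\frac2\rho\Big)^2-\frac{2k_1|m-\hat y|^2}{\rho^2}+k_3|(m\cdot\nabla)m|^2\Big]H\,dy .
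$$
For an admissible pair, the integrand has compact support. Expanding the square shows that it is equal to
\begin{equation}\label{expand}
k_1\frac{(\dv(Hm))^2}H-4k_1\dv\frac{Hm}\rho+k_3H|(m\cdot\nabla)m|^2 .
\end{equation}

\step{Step 1: An admissible pair with $I(m,H)<0$.} Fix smooth functions $\ell>0$ and $f$ on $\R$ such that
$$
\ell(s)=f(s)=s\ \textrm{ for } s\ge1,\qquad f(s)=0\ \textrm{ for } s\le-2,\qquad\int_{-2}^1(f')^2\le\frac12 .
$$
This is possible because the affine interpolation for $f$ gives the value $\frac13$. For small $\eta>0$, choose $\alpha\in C_c^\infty((\eta,2\eta))$ with $\alpha\ge0$ and $\int_\R\alpha=1$. Put
$$
\tau=\frac{y_2}{\ell(y_1)},\qquad L=\sqrt{1+\tau^2\ell'(y_1)^2},\qquad H_0=\frac{f(y_1)^2\alpha(\tau)L}{\ell(y_1)} .
$$
The support of $H_0$ lies in $\{y_2>0\}$. Near this support we take
$$
m=\frac{(1,\tau\ell'(y_1))}L,
$$
the unit tangent to the level curves of $\tau$. The angle between this field and $\hat y$ is smooth in $\{y_2>0\}$ and vanishes for $y_1\ge1$. We multiply it by a function in $C_c^\infty(\{y_2>0\})$ equal to $1$ near the compact set ${\rm supp}\,H_0\cap\{y_1\le1\}$. This defines $\vartheta$, and hence $m$, everywhere.

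For $y_1\ge1$ we have $m=\hat y$ and $H_0=\rho\,\alpha(y_2/y_1)$, so the integrand of $I(m,H_0)$ vanishes there. For $y_1<1$ we use \eqref{expand} and the coordinates $(y_1,\tau)$, in which $dy=\ell\,dy_1d\tau$. As $H_0m=f^2\alpha(\tau)(\partial_2\tau,-\partial_1\tau)$, we have $\dv(H_0m)=2ff'\alpha/\ell$. The curvature of the level curves satisfies $|(m\cdot\nabla)m|\le\tau|\ell''|$. Therefore
\begin{align*}
I(m,H_0)&\le4k_1\int_{-2}^1(f')^2-4k_1\int_\R\frac{\alpha(\tau)}{\sqrt{1+\tau^2}}\,d\tau+Ck_3\eta^2\\
&\le-2k_1+C(k_1+k_3)\eta^2,
\end{align*}
with $C$ independent of $\eta$. We fix $\eta$ so that this is negative.

For $\mu>0$, the pair $(m,H_0+\mu\rho)$ is admissible. The functional $I(m,\cdot)$ is convex and positively homogeneous of degree one, so
$$
I(m,H_0+\mu\rho)\le I(m,H_0)+\mu I(m,\rho).
$$
Thus $H=H_0+\mu\rho$ satisfies $I(m,H)<0$ for small $\mu$.

\step{Step 2: The three-dimensional director.} For $\lambda\in[0,1]$, let $m^\lambda$ be the rotation of $\hat y$ through the angle $\lambda\vartheta$. Since $I(m^\lambda,H)$ is bounded in $\lambda$, there is $\chi\in C_c^\infty((-1,1);[0,1])$ such that
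\begin{equation}\label{chi}
\int_{-1}^1I(m^{\chi(s)},H)\,ds<0 .
\end{equation}
For small $\eps>0$, let $g_\eps$ be the odd continuous function that equals $\zeta$ for $\zeta\in[0,\eps]$, is affine on $[\eps,1]$ and vanishes on $[1,\infty)$. Set
$$
Z(y,\zeta)=\zeta\rho+g_\eps(\zeta)\,(H(y)-\rho).
$$
The ratio $H/\rho$ is bounded above and below by positive constants. Moreover, $\partial_\zeta Z=H$ for $|\zeta|<\eps$, and $\partial_\zeta Z=\rho(1+O(\eps))$ for $|\zeta|>\eps$. So $x=(y,Z(y,\zeta))$ is a locally bi-Lipschitz change of variables off the vertical axis. In these variables we define
$$
n(y,\zeta)=m^{\chi(\zeta/\eps)}(y),\qquad V=(n,\ n\cdot\nabla_yZ),\qquad u=\frac V{|V|}.
$$
The field $u$ is tangent to the surfaces $\{\zeta={\rm const}\}$. This is why its fast variation across the layer will appear neither in the splay nor in the bend.

Wherever $n=\hat y$, we have
\begin{equation}\label{outer}
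V=\frac x\rho+g_\eps(\zeta)\,\rho\,\partial_\rho(H/\rho)\,e_3 .
\end{equation}
Let $K\subset\R^2\setminus\{0\}$ be a compact set containing the supports of $\vartheta$ and $\partial_\rho(H/\rho)$. Then $u=h$ unless $y\in K$ and $|\zeta|\le1$. So $v=u-h$ is Lipschitz with compact support.

\step{Step 3: Energy expansion.} We have
$$
k_1\cS(u)+k_3\|\beta\|^2=\int\Big[k_1(\dv v)^2-\frac{2k_1|v|^2}{|x|^2}+k_3|\beta|^2\Big].
$$
In $\{|\zeta|>\eps\}$, formula \eqref{outer} applies and $|g_\eps|+|g_\eps'|=O(\eps)$. Thus $|v|+|\nabla v|=O(\eps)$ there. As $|\beta|\le|\curl v|$, this region contributes $O(\eps^2)$.

In the layer $\{|\zeta|<\eps\}$, we have $Z=\zeta H$ and $dx=H\,dy\,d\zeta$. The field $V$ is the push-forward of $(n,0)$, so
$$
V\cdot\nabla_x=n\cdot\nabla_y,\qquad \dv_xV=\frac{\dv_y(Hn)}H,
$$
where derivatives in $y$ are taken at fixed $\zeta$. The $y$-derivatives of $n$ are bounded on $K$ independently of $\eps$, while $V_3$ and $\nabla_yV_3$ are $O(\eps)$. Hence, uniformly for $y\in K$,
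\begin{gather*}
v=(n-\hat y,0)+O(\eps),\qquad \beta=((n\cdot\nabla_y)n,0)+O(\eps),\\
\dv v=\frac{\dv_y(Hn)}H-\frac2\rho+O(\eps).
\end{gather*}
Adding the two regions, we obtain
$$
k_1\cS(u)+k_3\|\beta\|^2=\eps\int_{-1}^1I(m^{\chi(s)},H)\,ds+O(\eps^2).
$$
By \eqref{chi}, this is negative for some $\eps>0$. A dilation brings $u$ into $\cA$ and preserves the sign (see Remark \ref{rem:scale}), which proves \eqref{neg}. For this fixed map, $\|T\|$ is finite, so $F_k(u)<0$ when $k_2$ is small.
\end{proof}

\subsection{Proof of Theorem \ref{thm:dicho}}

\begin{proof}
By Lemma \ref{lem:rigid}, $\|\beta\|>0$ for every $u\in\cA\setminus\{h\}$. We may therefore define
$$
\kappa(t)=\max\Big(0,\ \sup_{u\in\cA\setminus\{h\}}\frac{-\cS(u)-t\|T\|^2}{\|\beta\|^2}\Big),\qquad t>0.
$$
By \eqref{Fk}, $h$ is a minimizer if and only if $k_3\ge k_1\kappa(k_2/k_1)$, and it is the only one if the inequality is strict.

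As a supremum of nonincreasing affine functions, $\kappa$ is convex and nonincreasing. It is finite by Proposition \ref{prop:bend}, hence continuous. Lemma \ref{lem:helein} gives $\kappa(t)\ge8\max(1-t,0)$, and Theorem \ref{thm:sharp} gives equality for $t\ge\frac67$. Proposition \ref{prop:layer} shows that $\kappa(t)\to\infty$ as $t\to0$.

Thus $\kappa(t)-8(1-t)$ is a nonnegative continuous convex function on $(0,1]$ that vanishes on $[\frac67,1]$ and blows up at $0$. Its zero set is an interval $[t_*,1]$ with $0<t_*\le\frac67$.
\end{proof}

\appendix
\section{Appendix. Approximation and H\'elein's instability}

The first lemma is a version for $\cX$ of the density theorem of Bethuel and Zheng \cite{BZ}. We prove it by the averaged projections of Hardt, Kinderlehrer and Lin \cite{HKL2}.

\begin{lemma}\label{lem:dense}
For every $u\in\cX$ there are maps $u_j\in\cX$, smooth outside a finite set and equal to $h$ outside a compact set, such that $\|\nabla(u_j-u)\|\to0$.
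\end{lemma}

\begin{proof}
Since $C_c^\infty$ is dense in $\dot H^1$, there are smooth maps $w_j:\R^3\to\R^3$, each equal to $h$ outside a compact set, such that $w_j-u\to0$ in $\dot H^1$ and a.e. For $p\in B_{1/2}$ and $z\ne p$, let $P_p(z)$ be the point where the ray from $p$ through $z$ meets $\bS^2$. Then $P_p$ is the identity on $\bS^2$, and $|\nabla^iP_p(z)|\le C|z-p|^{-i}$ for $i=1,2$. Hence, for $z\in\R^3$ and $z'\in\bS^2$,
$$
\int_{B_{1/2}}|\nabla P_p(z)|^2dp\le C,\qquad
\int_{B_{1/2}}|\nabla P_p(z)-\nabla P_p(z')|^2dp\le C\min(1,|z-z'|^2).
$$
As $u=P_p\circ u$, it follows that
$$
\int_{B_{1/2}}\|\nabla(P_p\circ w_j-u)\|^2dp\le C\|\nabla(w_j-u)\|^2+C\int\min(1,|w_j-u|^2)\,|\nabla u|^2 .
$$
We have $|\nabla u|^2\le2|\nabla(u-h)|^2+4|x|^{-2}$. So the right-hand side tends to $0$, by dominated convergence and \eqref{hardy}. By Sard's theorem, we can choose regular values $p_j$ of $w_j$ such that $u_j=P_{p_j}\circ w_j$ satisfies $\|\nabla(u_j-u)\|\to0$. The map $u_j$ is smooth outside the finite set $w_j^{-1}(p_j)$ and equals $h$ wherever $w_j$ does.
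\end{proof}

\begin{lemma}[H\'elein \cite{He}]\label{lem:helein}
If \eqref{stab} fails, then $F_k(u)<0$ for some $u\in\cA$.
\end{lemma}

\begin{proof}
Let $r=|x|$, let $\theta$ be the polar angle and let $\varphi=\psi(r)\,e_3\times h$, with $\psi\in C_c^\infty((0,1))$. Then $\varphi\cdot h=0$, $\dv\varphi=0$ and
$$
|\varphi|=|\psi|\sin\theta,\qquad h\cdot\curl\varphi=\frac{2\psi\cos\theta}r,\qquad|h\times\curl\varphi|=\Big|\psi'+\frac\psi r\Big|\sin\theta .
$$
For $u_s=(h+s\varphi)/|h+s\varphi|$, formula \eqref{Fk} gives
$$
F_k(u_s)=\frac{8\pi}3s^2\int_0^1\Big[k_3r^2(\psi')^2-2(k_1-k_2)\psi^2\Big]dr+O(s^3).
$$
The infimum of $\int_0^1r^2(\psi')^2\big/\int_0^1\psi^2$ is the Hardy constant $\frac14$. So the integral is negative for some $\psi$ when $k_3<8(k_1-k_2)$.
\end{proof}

\end{document}
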